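\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\e}{{\rm e}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\ord}{{\rm ord}}
\newcommand{\ac}{{\rm ac}}

\begin{document}

\title[Sharp $H$ and $J$ bounds]{Sharp forms of the $H$ and $J$ bounds for\\ complete exponential sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Wright's $J$ functional bound for every prime and in any number of variables, with the optimal constant $d-1$ (or $\sqrt2(d-1)$ when $p=2$). In one variable, a rounded version of $J$ gives matching upper and lower bounds. In any number of variables we determine the order of magnitude of the largest of the sums $S_m(af)$ with $p\nmid a$, and we obtain a $p$-adic stationary set estimate.
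\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime, let $d\ge2$, and let $f\in\Z[X_1,\dots,X_n]$ have degree at most $d$. Our subject is the normalised sum
$$
S_m(f)=p^{-mn}\sum_{x\in(\Z/p^m\Z)^n}e^{2\pi i f(x)/p^m}.
$$
If $\e$ is the standard character of $\Q_p$, with kernel $\Z_p$, then $S_m(f)=I_{p^{-m}f}$, where
$$
I_P=\int_{\Z_p^n}\e(P(z))\,dz .
$$
Throughout, $P\in\Q_p[X_1,\dots,X_n]$ has degree at most $d$. Following Wright \cite{W}, we use the $p$-adic absolute value to define
$$
H_P(z)=\max_{|\alpha|\ge1}\Bigl|\frac{\partial^\alpha P(z)}{\alpha!}\Bigr|^{1/|\alpha|},\qquad
J_P(z)=\max_{|\alpha|\ge2}\Bigl|\frac{\partial^\alpha P(z)}{\alpha!}\Bigr|^{1/|\alpha|},
$$
and we write $H_P$, $J_P$ for their minima over $\Z_p^n$. For $H>0$, the local integral $I_P(H)$ is the integral of $\e(P)$ over $\{z\in\Z_p^n:H_P(z)\ge H\}$.

For $n=1$ and $p>d$, it is shown in \cite{W} that $|I_P|\le C_d\min(1,J_P^{-1})$ and $|I_P(H)|\le C_d\min(J_P^{-1},\sqrt p\,H^{-1})$. For general $n$, the bound given there is $|I_P(H)|\le C_{d,n}\,p\,H^{-1}$. Our first theorem removes both restrictions and identifies the constant. Put
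$$
K_P(z)=\max\bigl(1,\,J_P(z),\,p^{-1/2}H_P(z)\bigr),\qquad K_P=\min_{z\in\Z_p^n}K_P(z),
$$
and let $\kappa_2=\sqrt2$ and $\kappa_p=1$ for odd $p$.

\begin{theorem}\label{main}
For every prime $p$ and every $n\ge1$,
\begin{equation}\label{main-1}
|I_P|\ \le\ \kappa_p(d-1)\,K_P^{-1}\ \le\ \kappa_p(d-1)\min\bigl(1,\,J_P^{-1},\,\sqrt p\,H_P^{-1}\bigr).
\end{equation}
Moreover, for every $H>0$,
\begin{equation}\label{main-2}
|I_P(H)|\ \le\ 3(d-1)\min\bigl(1,\,J_P^{-1},\,\sqrt p\,H^{-1}\bigr).
\end{equation}
\end{theorem}

\begin{proposition}\label{sharp}
The constant in the bound $|S_m(f)|\le\kappa_p(d-1)J_{p^{-m}f}^{-1}$ cannot be decreased, even for $n=1$, in either of the following cases:
\begin{itemize}
\item[(i)] $p$ is any prime and $d-1=p^k$ with $k\ge0$;
\item[(ii)] $d\ge4$ is arbitrary and $p$ belongs to a certain infinite set of primes depending on $d$.
\end{itemize}
\end{proposition}

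The main theorem of \cite{W} also has a lower bound for $n=1$: there are integers $a,c$ with $|S_m(a(f-cX))|>\frac14p^{-1}\min(1,J_{ap^{-m}f}^{-1})$. This loses a factor $p$, and $a$ may be divisible by $p$. Both defects disappear if $J$ is rounded suitably. For $j=0,1$, let $s_j$ be the least integer $s\ge0$ such that $J_{p^jP}\le p^s$, and set
$$
\cJ_P=\min\bigl(p^{s_0},\,p^{s_1+1/2}\bigr).
$$

\begin{theorem}\label{two-sided}
Let $C=d-1$ if $p>d$, and $C=2(d-1)$ otherwise. Then
\begin{equation}\label{two-1}
\cJ_P^{-n}\ \le\ \sup_{b\in\Q_p^n}|I_{P-b\cdot X}|\ \le\ C\,\cJ_P^{-1}.
\end{equation}
In particular, when $n=1$,
$$
\cJ_{p^{-m}f}^{-1}\ \le\ \max_{c\in\Z}|S_m(f-cX)|\ \le\ C\,\cJ_{p^{-m}f}^{-1}.
$$
The two functionals are related by
\begin{equation}\label{two-2}
\max(1,J_P)\ \le\ \cJ_P\ \le\ p^{1-2/d}\max(1,J_P).
\end{equation}
\end{theorem}

For $P=ap^{-2}X^d$ with $p\nmid a$, we have $J_P=p^{2/d}$ and $\cJ_P=p$. So if one insists on a lower bound in terms of $J$ itself, with $a$ prime to $p$, the correct loss is exactly $p^{-1+2/d}$.

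Next let $n=1$, $\deg P=d$ and $P'(z)=a\prod_\xi(z-\xi)^{e_\xi}$, with distinct roots $\xi$ in an algebraic closure of $\Q_p$. For a set $\cC$ of roots, put $S(\cC)=\sum_{\eta\in\cC}e_\eta$.

\begin{corollary}\label{PS}
For every prime $p$,
$$
|I_P|\ \le\ (d-1)\,\max_\xi\,\min_{\cC\ni\xi}\,\Bigl|a\prod_{\eta\notin\cC}(\xi-\eta)^{e_\eta}\Bigr|^{-1/(S(\cC)+1)}.
$$
\end{corollary}

This analogue of the Phong--Stein bound \cite{PS} is proved in \cite{W} for $p>d$ and with a larger constant. Taking $\cC=\{\xi\}$ gives the bound of Loxton and Vaughan \cite{LV}, with their constant $d-1$.

The proofs of these results rest on the classical recursion over critical points modulo $p$, which goes back to Hua. See Cochrane and Zheng \cite{CZ}, and Cochrane and Granville \cite{CG} for recent one-variable bounds in terms of degrees and multiplicities. We run the recursion in $n$ variables by means of the multiplicity form of the Schwartz--Zippel lemma, due to Dvir, Kopparty, Saraf and Sudan \cite{DKSS}.

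\subsection*{The order of magnitude in many variables}
When $n\ge2$ the two sides of \eqref{two-1} are far apart. To find the true size of the sums we replace derivatives by counts of solutions of congruences. Define
$$
W(P)=\sup_{t\in\Q_p}\bigl|\{z\in\Z_p^n:|P(z)-t|\le1\}\bigr|,
$$
$$
R(P)=\bigl|\{(z,z')\in\Z_p^{2n}:|P(z)-P(z')|\le1\}\bigr|,\qquad
\Delta(P)=R(P)-p^{-1}R(pP).
$$
For $P=p^{-m}f$, the number $W(P)$ is the largest density of solutions of a congruence $f(x)\equiv t$, and $R(P)$ is the density of solutions of $f(x)\equiv f(x')$, both modulo $p^m$.

\begin{theorem}\label{many}
There is a constant $C_{d,n}$, depending only on $d$ and $n$, such that for every prime $p$ and every $P$,
\begin{equation}\label{many-1}
\Delta(P)^{1/2}\ \le\ \max_{|w|=1}|I_{wP}|\ \le\ C_{d,n}\,\Delta(P)^{1/2}
\end{equation}
and
\begin{equation}\label{many-2}
|I_P|\ \le\ C_{d,n}\bigl(W(P)+p^{-1/2}W(pP)\bigr).
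\end{equation}
\end{theorem}

Thus $\max_{p\nmid a}|S_m(af)|$ is determined up to a constant, uniformly in $p$, $m$ and the coefficients of $f$. Inequality \eqref{many-2} is a $p$-adic counterpart of the real stationary set estimate of Basu, Guo, Zhang and Zorin-Kranich \cite{BGZZ}. The phases $X^2/p$ and $X^2/p^2$ show that neither term can be dropped.

In the other direction, $W(P)\le\int_{\Z_p}|I_{wP}|\,dw$. So for $0\le\sigma\le1/2$, the suprema over $w\in\Q_p^*$ of $|w|^\sigma|I_{wP}|$ and of $|w|^\sigma W(wP)$ are comparable, uniformly in $p$ and $P$.

\begin{proposition}\label{sublevel}
For every $p$ and $n$, we have $W(P)\le d\,\min(1,H_P^{-1})$.
\end{proposition}

This is proved in \cite{W} with a constant depending on $d$ and $n$. Since $\sqrt p\,H_{pP}\ge\max(J_P,p^{-1/2}H_P)$, it shows that \eqref{many-2} contains the $H$ and $J$ bounds for $I_P$, apart from the value of the constant.

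The constant in Theorem \ref{many} is not explicit. In \eqref{many-1} it must depend on $n$ when $d\ge3$; see Section \ref{sec-sharp}. We do not know whether it must depend on $n$ in \eqref{many-2}.

Theorem \ref{many} combines uniform $p$-adic integration with Deligne's theorem. For a fixed polynomial, sums modulo $p^m$ were bounded through counts of solutions by Chambille and Nguyen \cite{CN} and by Cluckers, Musta\c t\u a and Nguyen \cite{CMN}. Cluckers, Gordon and Halupczok \cite{CGH} compared motivic exponential functions, as the character varies, with functions that involve only residue field sums. Kowalski \cite{Ko} estimated exponential sums over definable subsets of finite fields.

\subsection*{Structure of the paper}
After some preliminaries, Sections \ref{sec-lower} and \ref{sec-sharp} treat the lower bounds and sharpness. Section \ref{sec-structure} describes a decomposition of $\Z_p^n$ into balls, from which the explicit upper bounds are deduced in Section \ref{sec-upper}. Theorem \ref{many} is proved in Sections \ref{sec-many1} and \ref{sec-many2}. The two technical statements of Section \ref{sec-structure} are proved in Sections \ref{sec-mult} and \ref{sec-balls}.

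\subsection*{Notation}
We write $v(k)=\ord_p(k)$ and $t_+=\max(t,0)$. Vectors and matrices over $\Q_p$ carry the maximum norm. For a multi-index, $|\alpha|$ is its length. The notations $A\lesssim B$ and $A=O(B)$ mean $|A|\le CB$, with $C$ depending only on $d$ and $n$ unless stated otherwise.

\section{Basic facts over $\Q_p$ and $\F_p$}

A ball $B=x+p^s\Z_p^n$ has radius $r=r(B)=p^{-s}$ and measure $r^n$, and any of its points can serve as the centre $x$. It splits into $p^n$ \emph{children} of radius $r/p$, and it is itself a child of a ball $\hat B$. We put
$$
P_B(y)=P(x+p^sy)=\sum_\alpha c_\alpha y^\alpha,\qquad I_B=I_{P_B},
$$
so that $\int_B\e(P)=r^nI_B$. The functionals scale as follows:
\begin{equation}\label{scale}
H_{P_B}(y)=r\,H_P(x+p^sy),\qquad J_{P_B}(y)=r\,J_P(x+p^sy).
\end{equation}
In particular, $J_P(x)\le p^s$ if and only if $c_\alpha\in\Z_p$ whenever $|\alpha|\ge2$. The same holds for $H_P(x)$, with $|\alpha|\ge1$.

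Let $Q\in\F_p[Y_1,\dots,Y_n]$ be nonzero of degree $k$. By \cite{DKSS}, its orders of vanishing satisfy
\begin{equation}\label{SZ}
\sum_{y\in\F_p^n}{\rm mult}_y(Q)\ \le\ k\,p^{n-1}.
\end{equation}
If $1\le k<p$, the leading form of $Q$ is nonzero at some $u\in\F_p^n$. Weil's bound on the lines parallel to $u$ then gives
\begin{equation}\label{Weil}
\Bigl|p^{-n}\sum_{y\in\F_p^n}\e(Q(y)/p)\Bigr|\ \le\ (k-1)p^{-1/2}.
\end{equation}

\section{The lower bound in Theorem \ref{two-sided}}\label{sec-lower}

Let $M$ be the supremum in \eqref{two-1}, and let $B=x+p^s\Z_p^n\subseteq\Z_p^n$. The indicator function of $B$ is the average of $\e(b'\cdot(x-z))$ over $|b'|\le p^s$. Hence
$$
\Bigl|\int_B\e(P(z)-b\cdot z)\,dz\Bigr|\le M\qquad\text{for all }b\in\Q_p^n.
$$
Take $s=s_0$ and $x$ with $J_P(x)\le p^s$. Then $P_B$ is affine modulo $\Z_p[y]$, and a suitable $b$ gives $M\ge p^{-ns_0}$.

Next take $s=s_1$ and $x$ with $J_{pP}(x)\le p^s$. Then $P_B$ is an affine function plus $Q/p$, with $Q\in\Z_p[y]$. By Parseval's identity on $\F_p^n$, some Fourier coefficient of $\e(Q/p)$ has modulus at least $p^{-n/2}$. So $M\ge p^{-n(s_1+1/2)}$, and we have proved that $M\ge\cJ_P^{-n}$.

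If $P=p^{-m}f$, then $\e(P)$ is periodic modulo $p^m$. Only $b\in p^{-m}\Z_p^n$ can then give a nonzero integral, so $M=\max_{c\in\Z^n}|S_m(f-c\cdot X)|$.

The first inequality in \eqref{two-2} follows from $J_P\le\sqrt p\,J_{pP}$. For the second we may assume that $J_P=J_P(x)=p^{s+\theta}$, where $s\ge0$ is an integer and $0<\theta\le1$. Since $\theta$ is a fraction with denominator at most $d$, we have $\theta\ge1/d$. If $\theta\ge2/d$, then $\cJ_P\le p^{s+1}$ suffices. Otherwise $|\partial^\alpha P(x)/\alpha!|<p^{s|\alpha|+2}$ for all $|\alpha|\ge2$. Then $s_1\le s$, and $\cJ_P\le p^{s+1/2}\le p^{1/2-1/d}J_P$.

\section{Sharpness of the constants}\label{sec-sharp}

We prove Proposition \ref{sharp}. Suppose that $\phi\in\Z[X]$ has degree $d-1$, that it has $d-1$ roots $\xi_j\in\Z_p$, and that $|\phi'|$ is a constant $\rho>0$ on $\Z_p$. Let $\Phi'=\phi$ and fix $\varepsilon>0$. By Lagrange interpolation, there is a finite set $\mathcal L\subset\Q_p[X]$ of polynomials of degree at most $d-2$ such that the vectors $(\e(L(\xi_j)))_j$, $L\in\mathcal L$, come within $\varepsilon$ of every point of the torus.

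Let $|\lambda|$ be large. The amplitudes $\e(L)$ are locally constant, so the stationary phase formula at the nondegenerate critical points $\xi_j$ gives
$$
I_{\lambda\Phi+L}=(|\lambda|\rho)^{-1/2}\sum_j\omega_j\,\e(L(\xi_j)),
$$
where $|\omega_j|=1$ and $\omega_j$ is independent of $L\in\mathcal L$. For large $|\lambda|$ we also have $J_{\lambda\Phi+L}=|\lambda\phi'/2|^{1/2}=\kappa_p(|\lambda|\rho)^{1/2}$. Thus some $P=\lambda\Phi+L$ satisfies $|I_P|J_P\ge(1-\varepsilon)\kappa_p(d-1)$. Changing $P$ by an element of $\Z_p[X]$ puts it in the form $p^{-m}f$ without affecting $I_P$ or $J_P$. It remains to find $\phi$.

In case (i), take $\phi=\prod_{0\le j<p^k}(X-j)$. Each $x\in\Z_p$ has a unique nearest root $j_0\equiv x$ mod $p^k$. Hence $|\phi'(x)|=\prod_{j\ne j_0}|j_0-j|=|(p^k-1)!|$.

In case (ii), put $k=d-2$ and take $\phi=X^{k+1}-X$. We need $p\equiv1$ mod $k$, with $k+1$ not a $k$th power modulo $p$. Chebotarev's theorem gives infinitely many such primes, provided that the positive real number $\beta=(k+1)^{1/k}$ is not in $\Q(e^{2\pi i/k})$. This is clear for $k=2$. If it failed for some $k\ge3$, then $\Q(\beta)$ would be a real Galois field, and so $\beta^2$ would be an integer. But $1<\beta^2<3$ and $(k+1)^2\ne2^k$. This completes the proof.

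To see that the constant in \eqref{many-1} depends on $n$, let $p\ge5$ and $f=\sum_{i\le n}(X_i^3-3X_i)$. For $p\nmid a$,
$$
S_2(af)=\bigl(2p^{-1}\cos(4\pi a/p^2)\bigr)^n,
$$
and the modulus is maximal for exactly two classes $a$ mod $p^2$. By \eqref{Delta} below, $\max_{p\nmid a}|S_2(af)|^2/\Delta(p^{-2}f)\to p^2/2$ as $n\to\infty$.

\section{A decomposition into balls}\label{sec-structure}

Let $G\neq0$ be a tuple of polynomials over $\Q_p$ of degree at most $D$. Let $\|G\|_B$ be the largest absolute value of a coefficient of $G_B$; it does not depend on the centre. Multiply $G_B$ by the power of $p$ that makes this norm $1$, and let $\overline G_B$ be the reduction modulo $p$. The children of $B$ correspond to the points of $\F_p^n$. We define the \emph{multiplicity} $\mu(B)$ to be the least order of vanishing of a component of $\overline G_{\hat B}$ at the point corresponding to $B$.

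\begin{proposition}\label{mult}
{\rm(a)} Let $\mu=\mu(B)$. The coefficients of degree $j$ in $G_B$ have absolute value at most $p^{-(j-\mu)_+}\|G\|_B$. In particular $\deg\overline G_B\le\mu$. If $\mu=1$, then $\deg\overline G_B=1$. If $\mu=0$, then $|G(z)|=\|G\|_B=\|G\|_{\hat B}$ for all $z\in B$.

{\rm(b)} Any family of pairwise disjoint balls in $\Z_p^n$ satisfies
$$
\sum_B\mu(B)\,r(B)^{n-1}\le D.
$$
\end{proposition}

Let $P$ be nonconstant, and take $G=\nabla P$ and $D=d-1$. Put
$$
g=g(B)=r(B)\|\nabla P\|_B=\max_{\alpha,i}|\alpha_ic_\alpha|,
$$
which is an integer power of $p$. If $k=|\alpha|\ge1$, then some $\alpha_i$ has valuation at most $v(k)$. So part (a) gives
\begin{equation}\label{coef}
|\alpha_ic_\alpha|\le g\,p^{-(k-1-\mu)_+},\qquad |c_\alpha|\le g\,p^{v(k)-(k-1-\mu)_+}.
\end{equation}
As the centre is arbitrary, these bounds hold for the Taylor coefficients of $P_B$ at every point of $\Z_p^n$.

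Let $g_0=p$ for odd $p$, and $g_0=4$ for $p=2$. We call a ball
$$
\text{\emph{null} if }\mu=0\text{ and }g\ge g_0,\qquad
\text{\emph{terminal} if }\mu\ge1\text{ and }g\le g_0.
$$

Suppose first that $\Z_p^n$ itself has $\mu=0$ and $g<g_0$. Then \eqref{coef} gives $|c_\alpha|\le g_0/p$ for $\alpha\neq0$, so $\sup_zK_P(z)\le\kappa_p$ and $\cJ_P\le\kappa_p$. In the setting of Corollary \ref{PS} it also gives $|a|\le g/p\le1$. The upper bounds in Theorems \ref{main} and \ref{two-sided} and Corollary \ref{PS} are then trivial; in the corollary, let $\cC$ consist of all the roots. We exclude this case from now on, along with the case of constant $P$.

Starting from $\Z_p^n$, split each ball with $\mu\ge1$ and $g>g_0$ into its children. At each step $g$ decreases by a factor of at least $p$, and by exactly $p$ for a child with $\mu=0$. The process therefore ends with a finite partition of $\Z_p^n$ into null and terminal balls. Let $\mathcal T$ be the family of terminal ones. By part (b),
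\begin{equation}\label{packing}
\sum_{B\in\mathcal T}\mu(B)\,r(B)^{n-1}\le d-1.
\end{equation}
Write $K_B=\sup_{y\in\Z_p^n}K_{P_B}(y)$.

\begin{lemma}\label{balls}
If $B$ is null, then $I_B=0$ and $H_P(z)$ is constant on $B$. If $B$ is terminal, then:
\begin{itemize}
\item[(a)] $|I_B|\le\mu\max(1,g)^{-1/2}$;
\item[(b)] $K_B\le\sqrt{2\max(1,g)}$ if $p=2$, $K_B\le\sqrt p$ if $p\ge5$ and $g=p$, and $K_B\le3$ in the remaining cases;
\item[(c)] $K_B|I_B|\le\kappa_p\,\mu$.
\end{itemize}
\end{lemma}

Proposition \ref{mult} and Lemma \ref{balls} are proved in Sections \ref{sec-mult} and \ref{sec-balls}.

\section{Proofs of the explicit upper bounds}\label{sec-upper}

\subsection*{Theorem \ref{main}}
By \eqref{scale}, $r(B)K_P\le K_B$. Hence Lemma \ref{balls} and \eqref{packing} give
$$
K_P|I_P|\ \le\ \sum_{B\in\mathcal T}r(B)^{n-1}K_B|I_B|\ \le\ \kappa_p(d-1).
$$

For \eqref{main-2}, let $E=\{z:H_P(z)\ge H\}$ and $K=\max(1,J_P,p^{-1/2}H)$. A null ball is contained in $E$ or disjoint from it, so it contributes nothing. If $B\in\mathcal T$ meets $E$, then $rK\le K_B$. By \eqref{packing}, it suffices to show that
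$$
K_B\Bigl|\int_{B\cap E}\e(P)\Bigr|\le3\mu\,r^n.
$$
This is clear if $K_B\le3$. Otherwise $p\ge5$, $g=p$ and $K_B\le\sqrt p$. Then $H_{P_B}(y)\le p$, with equality unless $\overline G_B(y)=0$. Since $B$ meets $E$, every point at which equality holds corresponds to a point of $E$. By \eqref{SZ}, $|B\setminus E|\le\mu p^{-1}r^n$. Lemma \ref{balls}(a) now bounds the integral by $2\mu p^{-1/2}r^n$, as required.

\subsection*{Theorem \ref{two-sided}}
Since $\cJ$ ignores linear terms, we may take $b=0$. By \eqref{scale}, $r\cJ_P\le\cJ_{P_B}$. So it suffices to show that $\cJ_{P_B}|I_B|\le2\mu$ for $B\in\mathcal T$, and that $\cJ_{P_B}|I_B|\le\mu$ when $p>d$.

Suppose that $\mu\le p-2$, which is automatic when $p>d$. If $p\mid k$, then $k\ge v(k)+p-1\ge v(k)+\mu+1$. Thus \eqref{coef} gives $|c_\alpha|\le g$ for all $\alpha\ne0$. It follows that $\cJ_{P_B}=1$ if $g\le1$, and $\cJ_{P_B}\le\sqrt p$ if $g=p$. Lemma \ref{balls}(a) gives $\cJ_{P_B}|I_B|\le\mu$.

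Now suppose that $\mu\ge p-1$. If $p$ is odd, or if $p=2$ and $g\le2$, then $K_B\le p$ and so $\cJ_{P_B}\le p\le2\mu$. If $p=2$ and $g=4$, then $\cJ_{P_B}\le4$ and $|I_B|\le\mu/2$.

\subsection*{Corollary \ref{PS}}
Let $B\in\mathcal T$ have centre $x$, and let $\xi$ be a root of $P'$ nearest to $x$. Then $|\xi-\eta|\le|x-\eta|$ for every root $\eta$. By Gauss's lemma, for any $\cC\ni\xi$,
$$
g=r|a|\prod_\eta\max(r,|x-\eta|)^{e_\eta}\ \ge\ r^{S(\cC)+1}\Bigl|a\prod_{\eta\notin\cC}(\xi-\eta)^{e_\eta}\Bigr|.
$$
Since $S(\cC)\ge1$, Lemma \ref{balls}(a) gives $|I_B|\le\mu\,g^{-1/(S(\cC)+1)}$. Multiply by $r$, use the last display, and sum with \eqref{packing}.

\subsection*{Proposition \ref{sublevel}}
Apply Proposition \ref{mult} to $G=P-t$, with $D=d$. We may assume that $H_P>1$, so that $\|G\|_{\Z_p^n}>1$. The set $\{z\in\Z_p^n:|G(z)|\le1\}$ is the disjoint union of the maximal balls $B\subset\Z_p^n$ with $\|G\|_B\le1$. Each of these has $r(B)\le H_P^{-1}$. Each also has $\mu(B)\ge1$, because $\|G\|_{\hat B}>\|G\|_B$. By part (b), their total measure is at most $d\,H_P^{-1}$.

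\section{Proof of Theorem \ref{many}: the distribution of $P$}\label{sec-many1}

Consider the finitely supported function on $\Q_p/\Z_p$ given by
$$
F(t)=\bigl|\{z\in\Z_p^n:|P(z)-t|\le1\}\bigr|.
$$
Let $\Omega$ run over the cosets of $p^{-1}\Z_p$ in $\Q_p$. Choose $t_\Omega\in\Omega$, and define $\phi_\Omega:\F_p\to[0,1]$ by $\phi_\Omega(u)=F(t_\Omega+u/p)$.

\begin{proposition}\label{distribution}
The function $\phi_\Omega$ is constant for all but $O(1)$ cosets $\Omega$. Moreover, there are finitely many morphisms $\pi_i:V_i\to\A^s$ of affine schemes of finite type over $\Z$, depending only on $d$ and $n$, with the following property. Let $p$ be large in terms of $d$ and $n$, and let $\Omega$ be any coset. Then there is a polynomial map $h:\A^1\to\A^s$ over $\F_p$, of degree $O(1)$, such that outside $O(1)$ points $\phi_\Omega$ is a linear combination of the functions
\begin{equation}\label{counts}
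u\mapsto\#\{y\in V_i(\F_p):\pi_i(y)=h(u)\}.
\end{equation}
\end{proposition}

No bound on the coefficients of the linear combination is claimed or needed.

We work in the generalised Denef--Pas language of \cite{CH}. It has sorts for $\Q_p$, for the value group, and for the residue rings $\Z_p/Np\Z_p$ with $N\ge1$. These are linked by $\ord$ and by the maps $\ac_N(x)=p^{-\ord\,x}x$ mod $Np$, where $\ac_N(0)=0$. ``Definable'' means defined by a single formula for all $p$. We use three known theorems.

\smallskip
\noindent(I) \emph{Integration} (\cite[\S4]{CH}, extending \cite{Den} for fixed $p$ and \cite{CL} for large $p$). For a definable family of subsets of $\Z_p^n$ with parameter $\zeta\in\Q_p^M$, the measure is a finite sum of terms
$$
\#Y_\zeta\cdot p^{\beta_0(\zeta)}\prod_{j\ge1}\beta_j(\zeta)\prod_l(1-p^{a_l})^{-1}.
$$
Here the products are finite, the $\beta_j$ are definable $\Z$-valued functions, the $a_l$ are nonzero integers, and $Y_\zeta$ is a definable family of subsets of a product of residue rings.

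\smallskip
\noindent(II) \emph{Elimination of field quantifiers} (\cite{Pa}, \cite[\S5.1]{CH}). A formula in field variables $\zeta$, residue variables $\xi$ and value group variables $\gamma$ is equivalent to a finite disjunction of formulas
$$
\Theta(\gamma,\ord\,q(\zeta))\wedge\psi(\xi,\ac_N\,q(\zeta)).
$$
Here $q$ is a tuple of integer polynomials, $\Theta$ is a formula on the value group, and $\psi$ is a formula on the residue rings. For large $p$, all the residue rings involved are $\F_p$, and $\psi$ is a formula in the language of rings.

\smallskip
\noindent(III) \emph{Kiefe's theorem} \cite{Ki}. Over all sufficiently large finite fields, a formula in the language of rings is equivalent to a Boolean combination of formulas $\exists T\,(\rho(x,T)=0)$, where $\rho$ is an integer polynomial and $T$ is a single variable.

\begin{proof}[Proof of Proposition \ref{distribution}]
Let $c$ be the vector of coefficients of $P$. Apply (I) to $F(t)$, with parameter $\zeta=(c,t)$. Then apply (II) to the sets $Y_\zeta$ and the graphs of the $\beta_j$, using one tuple $q=(q_1,\dots,q_s)$ and one $N$ for all of them.

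Once $p$ and $\ord\,q(\zeta)$ are fixed, each $\beta_j(\zeta)$ depends only on the truth values of finitely many formulas in $\ac_N\,q(\zeta)$. Likewise each $Y_\zeta$ is defined by one of finitely many formulas in $(\xi,\ac_N\,q(\zeta))$. Splitting according to these truth values, we obtain
\begin{equation}\label{shape}
F(t)=\sum_{i=1}^L\Lambda_i\cdot\#\{\xi:\psi_i(\xi,\ac_N\,q(c,t))\}.
\end{equation}
The real numbers $\Lambda_i$ depend only on $p$ and $\ord\,q(c,t)$. The data $L,N,q,\psi_i$ depend only on $d$ and $n$.

Fix $c$. Those polynomials $q_j(c,\cdot)$ that are not identically zero have $O(1)$ roots $\eta$ in the algebraic closure of $\Q_p$. Suppose that $|t_\Omega-\eta|>p/|N|$ for all these roots. Factorising such a polynomial, we find that
$$
\bigl|q_j(c,t)/q_j(c,t_\Omega)-1\bigr|<|N|\qquad(t\in\Omega).
$$
So $\ord\,q$ and $\ac_N\,q$ are constant on $\Omega$, and hence so is $F$. Each root excludes at most $1/|N|\le N$ cosets. This proves the first assertion.

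Now let $p$ be large. Write $q_j(c,t_\Omega+u/p)=p^{k_j}h_j(u)$, where $h_j\in\Z_p[u]$ is either zero or nonzero modulo $p$. Let $h$ be the reduction of $(h_1,\dots,h_s)$. Outside $O(1)$ residue classes $u$, the vector $\ord\,q$ is constant and $\ac_N\,q=h(u)$. There, by \eqref{shape}, $\phi_\Omega$ is a linear combination of the functions $\#\{\xi:\psi_i(\xi,h(u))\}$.

Finally apply (III) to the $\psi_i$. For each polynomial $\rho$ that occurs, the number $\nu_\rho(x)$ of roots of $\rho(x,\cdot)$ in $\F_p$ lies in $\{0,\dots,\deg\rho\}\cup\{p\}$. By interpolation, the indicator function of $\psi_i$ is a polynomial of bounded degree in the $\nu_\rho$, with coefficients depending on $p$. A monomial in the $\nu_\rho$ counts the solutions of a fixed system of polynomial equations. Summing over $\xi$ gives functions of the form \eqref{counts}.
\end{proof}

\section{Proof of Theorem \ref{many}: cancellation}\label{sec-many2}

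In this section, norms of functions on $\F_p$ are taken with respect to counting measure.

\begin{lemma}\label{trace}
Fix the morphisms $\pi_i$ and an integer $D$. Let $h$ have degree at most $D$. Suppose that $\phi:\F_p\to{\mathbb C}$ agrees, outside at most $D$ points, with a linear combination of $1$ and the functions \eqref{counts}. Then
$$
\Bigl|\sum_{u\in\F_p}\phi(u)\e(u/p)\Bigr|\ \lesssim\ \|\phi\|_2\ \lesssim\ \|\phi\|_\infty+p^{-1/2}\|\phi\|_1,
$$
with constants depending only on the $\pi_i$ and $D$.
\end{lemma}

\begin{proof}
For bounded $p$ these inequalities hold for every $\phi$, so let $p$ be large. We use the standard formalism of trace functions; see \cite{FKMS}.

Adding the identity map to the $\pi_i$ takes care of the constant function. By the Grothendieck trace formula and proper base change, \eqref{counts} is the alternating sum of the trace functions of the sheaves $h^*R^k\pi_{i!}\Q_2$. Only finitely many of the sheaves $R^k\pi_{i!}\Q_2$ are nonzero, and they are lisse on the strata of a fixed finite stratification of $\A^s_{\Z[1/2]}$. Their pullbacks are therefore lisse, of bounded rank, on an open set $U\subseteq\A^1_{\F_p}$ whose complement has $O(1)$ geometric points. We also remove from $U$ the exceptional points of $\phi$.

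The monodromy of each pullback lies in some $GL_r(\Z_2)$ with $r=O(1)$. This group is an extension of $GL_r(\F_2)$ by a pro-$2$ group, so for large $p$ it has no nontrivial pro-$p$ subgroup. Hence the pullbacks are tamely ramified.

By Deligne \cite[3.3.1, 3.4.1]{De}, their irreducible constituents over $\overline\Q_2\cong{\mathbb C}$ are pure. A constituent that is not geometrically irreducible is induced from a proper extension of $\F_p$, and so has trace zero on $U(\F_p)$. Two geometrically irreducible constituents that are geometrically isomorphic have proportional trace functions. After twisting to weight zero, we can therefore write
$$
\phi=\sum_ja_j\tau_j\quad\text{on }U(\F_p),
$$
with $O(1)$ terms. The $\tau_j$ are trace functions of tame, geometrically irreducible, pairwise geometrically non-isomorphic lisse sheaves of weight zero and bounded rank.

In particular $\tau_j=O(1)$. Deligne's theorem and the Grothendieck--Ogg--Shafarevich formula give
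$$
\sum_{u\in U(\F_p)}\tau_j(u)\overline{\tau_l(u)}=\delta_{jl}\,p+O(\sqrt p),\qquad
\sum_{u\in U(\F_p)}\tau_j(u)\e(u/p)=O(\sqrt p).
$$
The second estimate holds because the Artin--Schreier sheaf is wildly ramified at infinity, whereas our sheaves are tame.

Put $A^2=\sum_{U(\F_p)}|\phi|^2$. For large $p$, the first estimate gives $A^2\ge\frac p2\sum_j|a_j|^2$. Consequently
$$
\Bigl|\sum_{u\in U(\F_p)}\phi(u)\e(u/p)\Bigr|\lesssim A,\qquad\max_{U(\F_p)}|\phi|\lesssim p^{-1/2}A.
$$
The latter bound implies $A^2\lesssim p^{-1/2}A\|\phi\|_1$, that is, $A\lesssim p^{-1/2}\|\phi\|_1$. The $O(1)$ points outside $U$ contribute $O(\|\phi\|_\infty)$ both to the exponential sum and to $\|\phi\|_2$. Since $\|\phi\|_\infty\le\|\phi\|_2$, the lemma follows.
\end{proof}

We can now complete the proof of Theorem \ref{many}. Let $m_\Omega$ be the mean value of $\phi_\Omega$. We have
$$
R(P)=\int_{\Z_p}|I_{wP}|^2dw=\sum_\Omega\|\phi_\Omega\|_2^2,\qquad R(pP)=\sum_\Omega(p\,m_\Omega)^2,
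$$
and therefore
\begin{equation}\label{Delta}
\Delta(P)=\int_{|w|=1}|I_{wP}|^2dw=\sum_\Omega\|\phi_\Omega-m_\Omega\|_2^2.
\end{equation}
The first equality gives the lower bound in \eqref{many-1}. Next,
$$
I_P=\sum_\Omega\e(t_\Omega)\sum_{u\in\F_p}\bigl(\phi_\Omega(u)-m_\Omega\bigr)\e(u/p).
$$
By Proposition \ref{distribution}, only $O(1)$ cosets contribute here and in \eqref{Delta}. The inequalities of Lemma \ref{trace} hold for $\phi_\Omega$ and for $\phi_\Omega-m_\Omega$: for large $p$ by Proposition \ref{distribution}, and for bounded $p$ trivially.

The first inequality, applied to $\phi_\Omega-m_\Omega$, gives $|I_P|\lesssim\Delta(P)^{1/2}$. As $\Delta(wP)=\Delta(P)$ when $|w|=1$, this proves \eqref{many-1}. The second inequality, applied to $\phi_\Omega$, gives
$$
\|\phi_\Omega-m_\Omega\|_2\le\|\phi_\Omega\|_2\lesssim W(P)+p^{-1/2}W(pP),
$$
because $\|\phi_\Omega\|_1=|\{z\in\Z_p^n:P(z)\in\Omega\}|\le W(pP)$. Thus $\Delta(P)^{1/2}\lesssim W(P)+p^{-1/2}W(pP)$, and \eqref{many-2} follows.

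\section{Proof of Proposition \ref{mult}}\label{sec-mult}

Use the same centre for $B$ and $\hat B$, and normalise so that $\|G\|_{\hat B}=1$. Let $a_j$ be the largest absolute value of a coefficient of degree $j$ in $G_{\hat B}$. By the definition of $\mu$,
$$
a_j\le1\ \text{ for all }j,\qquad a_j\le p^{-1}\ \text{ for }j<\mu,\qquad a_\mu=1.
$$
The corresponding numbers for $G_B$ are $a_jp^{-j}$. Hence $\|G\|_B\ge p^{-\mu}$, and $a_jp^{-j}\le p^{\mu-j}\|G\|_B$. If $\mu=1$, then $\max_ja_jp^{-j}=p^{-1}$ is attained at $j=1$. If $\mu=0$, the maximum is $1$ and is attained only at $j=0$. This proves (a).

For (b), apply \eqref{SZ} to a nonzero component of $\overline G_B$, which has degree at most $\mu(B)$. Summing over the children $B'$ of $B$, we get
$$
\sum_{B'}\mu(B')\,r(B')^{n-1}\le\mu(B)\,r(B)^{n-1}.
$$
A finite family of disjoint balls in $\Z_p^n$ is part of a partition obtained from $\Z_p^n$ by repeated splitting. Since $\mu(\Z_p^n)\le D$, this proves (b) for finite families, and hence in general.

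\section{Proof of Lemma \ref{balls}}\label{sec-balls}

Throughout this section, $k=|\alpha|\ge1$.

\subsection*{Null balls}
Write $g=p^\gamma$, so that $\gamma\ge1$, and $\gamma\ge2$ if $p=2$. By Proposition \ref{mult}(a), $|\nabla P_B(y)|=g$ for all $y\in\Z_p^n$. By \eqref{coef}, the Taylor coefficients of order $k\ge2$ are at most $g$, and at most $g/p$ if $p$ is odd. Hence $H_{P_B}(y)=g$ for all $y$. For $y,h\in\Z_p^n$, the same bounds give
$$
P_B(y+p^{\gamma-1}h)\equiv P_B(y)+p^{\gamma-1}h\cdot\nabla P_B(y)\pmod{\Z_p}.
$$
Since $|p^{\gamma-1}\nabla P_B(y)|=p$, averaging over $h$ shows that $I_B=0$.

\subsection*{Part (a)}
There is nothing to prove unless $\mu<\sqrt g$. This leaves three cases.

\smallskip
\noindent{\bf Case 1}: $p\ge5$, $g=p$ and $\mu<\sqrt p$. Then $\mu\le p-3$. For $k\le\mu+1$, \eqref{coef} gives $|c_\alpha|\le p$. For $k\ge\mu+2$ it gives $|c_\alpha|\le p^{v(k)+\mu+2-k}\le1$, because $k\ge v(k)+p-1$ when $p\mid k$. So, up to a constant factor, $\e(P_B)=\e(Q/p)$ with $Q\in\F_p[y]$ of degree at most $\mu+1<p$. As $g=p$, the polynomial $Q$ is nonconstant, and \eqref{Weil} gives $|I_B|\le\mu p^{-1/2}$.

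\smallskip
\noindent{\bf Case 2}: $p\le3$, $g=p$ and $\mu=1$. For $k\ge3$ we have $|\alpha_ic_\alpha|\le p^{3-k}$. If $|c_\alpha|>1$, then $p^{k-2}$ divides every $\alpha_i$. This forces $y^\alpha=y_i^3$ if $p=3$, and $y^\alpha=y_i^4$ if $p=2$. In both cases $|c_\alpha|=p$, and $y^\alpha\equiv y_i$ mod $p$ on $\Z_p^n$. Thus $\e(P_B)=\e(Q)$, where $Q$ is a quadratic polynomial with the same quadratic part as $P_B$. Since $\deg\overline G_B=1$, the Hessian matrix $A$ of $Q$ has norm $p$. Differencing once,
$$
|I_B|^2\le\bigl|\{h\in\Z_p^n:Ah\in\Z_p^n\}\bigr|\le p^{-1}.
$$

\smallskip
\noindent{\bf Case 3}: $p=2$, $g=4$ and $\mu=1$. The polynomials $\Gamma_i=4\,\partial_iP_B$ have coefficients in $\Z_2$. They are affine modulo $2$, and at least one of them is nonconstant modulo $2$. Expand $P_B(y+2h)$ in powers of $h\in\Z_2^n$. By \eqref{coef}, the mixed quadratic terms and all terms of higher order lie in $\Z_2$. Using $h_i^2\equiv h_i$ mod $2$, we get
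$$
P_B(y+2h)\equiv P_B(y)+\tfrac12\sum_i\bigl(\Gamma_i(y)+\partial_i\Gamma_i(y)\bigr)h_i\pmod{\Z_2}.
$$
Averaging over $h$ bounds $|I_B|$ by the measure of the set on which every $\Gamma_i+\partial_i\Gamma_i$ is even. Each $\partial_i\Gamma_i$ is constant modulo $2$, so this measure is at most $1/2$.

\subsection*{Parts (b) and (c)}
The number $K_B$ is the largest of $1$, of $p^{-1/2}|c_\alpha|$ for $k=1$, and of $|c_\alpha|^{1/k}$ for $k\ge2$, taken over all choices of centre. We estimate these by \eqref{coef}.

If $p=2$, then $v(k)\le k/2$ and $g\le4$. Hence $K_B\le\sqrt{2\max(1,g)}$, and (c) follows from (a).

Let $p$ be odd and $g\le1$. Then $|c_\alpha|^{1/k}\le k^{1/k}<2$. If $\mu=1$ we even have $|c_\alpha|\le1$, because $v(k)\le(k-2)_+$. Thus $K_B\le\min(\mu,2)$, which gives both (b) and (c).

Finally let $p$ be odd and $g=p$. For $k\ge2$ we have $1+v(k)\le k/2$, except when $p=k=3$. In that exceptional case $|c_\alpha|\le9$, and equality requires $y^\alpha=y_i^3$ and $\mu\ge2$. If equality never occurs, or if $p\ge5$, then $K_B\le\sqrt p$ and (c) follows from (a).

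It remains to consider $p=3$, with a centre for which the coefficient $c$ of some $y_i^3$ has $|c|=9$. Then $K_B=3^{2/3}<3$, which settles (b), and also (c) when $\mu\ge3$. If $\mu=2$, then \eqref{coef} gives $|c_\alpha|\le1$ for $k\ge4$, so we may discard these terms. On each line parallel to the $i$th axis, the phase is now a cubic with leading coefficient $c$. Differencing twice,
$$
|I_B|^4\le\bigl|\{(h_1,h_2)\in\Z_3^2:6c\,h_1h_2\in\Z_3\}\bigr|=5/9.
$$
Therefore $K_B|I_B|\le3^{2/3}(5/9)^{1/4}<2=\mu$. This completes the proof of Lemma \ref{balls}.

\end{document}
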